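\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=3cm]{geometry}
\numberwithin{equation}{section}

\newcommand{\cc}{\mathbb C}
\newcommand{\qq}{\mathbb Q}
\newcommand{\pp}{\mathbb P}
\newcommand{\dd}{\mathbf d}
\newcommand{\cJ}{\mathcal J}
\newcommand{\cM}{\mathcal M}
\newcommand{\cO}{\mathcal O}
\newcommand{\cX}{\mathcal X}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fb}{\mathfrak b}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\ini}{in}
\DeclareMathOperator{\PGL}{PGL}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\title[Pointed complete intersections of large degree]{The Kodaira dimension of the moduli space of pointed complete intersections of large degree}
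\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We determine the Kodaira dimension of the moduli space of $n$-pointed smooth complete intersections in $\pp^r$, for every $n$, when the degrees are large in terms of $r$. For hypersurfaces of degree $d$, the space is unirational if $n<\binom{d+r}{r}$ and of general type otherwise. The proof rests on a bound for the singularities of the multivariate Vandermonde determinant along semistable configurations of points.
\end{abstract}

\maketitle

\section{Introduction}

A moduli space of varieties of general type is expected to become of general type once enough points are marked. Caporaso, Harris and Mazur proved that a high fibered power of a family of curves of genus at least $2$ dominates a variety of general type \cite{CHM}, and Abramovich extended this to all dimensions \cite{Ab}. These theorems do not say at which power the change takes place. For the moduli spaces $\overline{\cM}_{g,n}$ explicit bounds go back to Logan \cite{Lo}, and for hyperelliptic curves the exact answer is known in every genus \cite{BMS}.

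We study this problem for complex hypersurfaces and complete intersections. Fix $r\geq 2$ and degrees $\dd=(d_1\leq\dots\leq d_c)$, with $1\leq c\leq r-1$. Let $\cX_{\dd,n}$ be the variety of tuples $(X,p_1,\dots,p_n)$, where $X\subset\pp^r$ is a smooth complete intersection of type $\dd$ and $p_i\in X$. The moduli space in question is
\[
\cM_{\dd,n}=\cX_{\dd,n}/\PGL_{r+1},
\]
considered up to birational equivalence. As far as we know, the transition to general type has been located only in a few cases of low degree. The moduli space of $n$-pointed plane quartics is rational for $n\leq 14$ by Casnati and Fontanari \cite{CF}, and of general type for $n\geq 15$ by de Preter \cite{dP}. For canonical curves of genus $4$ and $5$ see \cite{CF,FV,Lo}, and for the analogous question on K3 surfaces see \cite{Ma}. We solve the problem in all large degrees and all dimensions:

\begin{theorem}\label{thm:main}
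For every $r\geq2$ there is an integer $d_0(r)$ with the following property. Suppose that $d_1\geq d_0(r)$, and put $\rho=h^0(X,\cO_X(d_c))$.
\begin{enumerate}
\item If $d_1=d_c$, then $\cM_{\dd,n}$ is unirational for $n\leq\rho$, rational for $r+2\leq n\leq \rho$, and of general type for $n>\rho$.
\item If $d_1<d_c$, then $\cM_{\dd,n}$ is uniruled for $n<\rho$ and of general type for $n\geq\rho$.
\end{enumerate}
\end{theorem}

Thus no intermediate Kodaira dimension occurs. For plane curves of large degree $d$, the moduli space is rational with $d(d+3)/2$ marked points and of general type with one more. Under the Bombieri--Lang conjecture, it follows in case (1) that the points of $\cX_{\dd,n}$ over a number field are Zariski dense if and only if $n\leq\rho$.

Some lower bound on the degrees is necessary: for three quadrics in $\pp^4$ we have $\rho=12$, while $\overline{\cM}_{5,13}$ is uniruled \cite{FV}. Our value of $d_0(r)$ is given in \eqref{eq:d0}. It is very large, and we do not treat the degrees below it.

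From now on $S_e$ is the space of forms of degree $e$ in $x_0,\dots,x_r$, and
\[
N_e=\dim S_e=\binom{e+r}{r},\qquad N=N_d.
\]
Theorem \ref{thm:main} reduces to the following case, which we prove in Section \ref{sec:big}.

\begin{theorem}\label{thm:big}
Let $\dd=(d,\dots,d)$ with $d\geq d_0(r)$, and let $n=N-c+1$. Then a smooth projective model of $\cM_{\dd,n}$ has big canonical class.
\end{theorem}

For $c=1$, the variety $\cX_{\dd,N}$ is birational to the divisor in $(\pp^r)^N$ cut out by the Vandermonde determinant. Its dualizing sheaf is ample as soon as $d>r+1$, but its singularities are far from canonical. For example, when $r=2$ the locus where $4d-2$ given points are collinear has codimension $4d-4$, and expanding the determinant shows that the multiplicity there is at least $6d-8$. Such configurations are stable for large $d$, so they survive in the quotient by $\PGL_{r+1}$. Adjunction alone therefore says nothing about the Kodaira dimension.

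What we need is a bound on the singularities of a certain ideal, taken with an exponent slightly larger than $(r+1)/d$. Call a configuration of at most $N$ points in $\pp^r$ \emph{balanced} if every linear subspace of dimension $s-1$ contains at most $sN/(r+1)$ of the points. This is an open condition, satisfied by every subconfiguration of a semistable configuration of at most $N$ points. On $(\pp^r)^{N-c}$, consider the $N\times N$ determinants whose rows are the following functionals on $S_d$: the values at all $N-c$ points, and $c$ first partial derivatives at the point $p_i$. Let $\fa_i$ be the ideal sheaf that they generate. We write $A(v)$ for the log discrepancy of a divisorial valuation $v$.

\begin{theorem}\label{thm:canonical}
Let $d\geq d_0(r)$. If the center of a divisorial valuation $v$ over $(\pp^r)^{N-c}$ meets the balanced locus, then
\[
\frac{r+3/2}{d}\,v(\fa_i)\leq A(v)-1.
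\]
\end{theorem}

We deduce this from two estimates for a single determinant. Let $V\subseteq S_d$ be a subspace containing all forms singular at a fixed point $o\in\pp^r$. Put $m=\dim V$, and let $\Delta_V=\det(G_i(p_j))$ be the determinant on $(\pp^r)^m$ formed from a basis $G_1,\dots,G_m$ of $V$. The main estimate is proved in Section \ref{sec:vandermonde}.

\begin{proposition}\label{prop:lct}
Let $d\geq d_0(r)$. If the center of a divisorial valuation $v$ over $(\pp^r)^m$ meets the balanced locus, then $(r+7/4)\,v(\Delta_V)\leq d\,A(v)$.
\end{proposition}

For small $A(v)$ we use instead a bound independent of $d$, proved in Section \ref{sec:small}.

\begin{proposition}\label{prop:small}
Every divisorial valuation $v$ over $(\pp^r)^m$ satisfies $v(\Delta_V)\leq A(v)\,(A(v)+2r)$.
\end{proposition}

\begin{remark}
Log canonical thresholds of such determinants were introduced by Berman \cite{Be1} under the name of Gibbs stability, and were related to K-stability by Fujita and Odaka \cite{FO}. The restriction to semistable configurations appears in \cite{ABS}. The gain over $r+1$ in Proposition \ref{prop:lct} is analogous to Aubin's improvement of the Moser--Trudinger inequality \cite{Au}. The proof lowers the degree of forms by means of multiplier ideals, an idea going back to Bombieri, Skoda and Esnault--Viehweg \cite{EV}. We do this twice: from $d$ to a bounded degree, where boundedly many points control all the others, and from there to degree $1$, where the balanced condition applies.
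\end{remark}

\section{Preliminaries}

\subsection{Pointed complete intersections}
Let $b$ be the number of degrees in $\dd$ that equal $d_c$, and let $\dd'$ be the list of the remaining degrees. A general $X$ of type $\dd$ lies on a unique complete intersection $Y$ of type $\dd'$, and $Y$ is smooth. If $\dd'$ is empty, we set $Y=\pp^r$ and $\cX_{\dd',n}=(\pp^r)^n$. The variety $X$ is given by a $b$-dimensional subspace of $H^0(Y,\cO_Y(d_c))$. By projective normality, this last space has dimension $\rho+b$.

\begin{lemma}\label{lem:grassmann}
For $n\leq\rho$, the equivariant map $\cX_{\dd,n}\dashrightarrow\cX_{\dd',n}$ is birationally a Grassmann bundle with fiber $\operatorname{Gr}(b,\rho+b-n)$. In particular, it is birational for $n=\rho$.
\end{lemma}

\begin{proof}
The variety $\cX_{\dd,n}$ is irreducible. General points $p_1,\dots,p_n$ of $X$ impose independent conditions on $H^0(X,\cO_X(d_c))$, hence on $H^0(Y,\cO_Y(d_c))$. Over the open subset of $\cX_{\dd',n}$ where the conditions are independent, the sections vanishing at the points form a vector bundle of rank $\rho+b-n$. A dense open subset of $\cX_{\dd,n}$ is then open in the associated Grassmann bundle.
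\end{proof}

\subsection{Valuations and arcs}
A divisorial valuation over a smooth variety $Y$ is a valuation $v=q\ord_E$, where $q\geq1$ is an integer and $E$ is a prime divisor on a smooth birational model $Y'\to Y$. Its log discrepancy is $A(v)=q(1+\ord_E K_{Y'/Y})$. We have $A(v)=1$ only if $v$ is the order along a prime divisor of $Y$.

\begin{lemma}\label{lem:restriction}
Let $f:Y_1\to Y$ be a dominant morphism of smooth varieties and let $F\subset Y_1$ be a prime divisor. The restriction $v$ of $\ord_F$ to $\cc(Y)$ is trivial or divisorial. In the second case, let $\sigma$ be a regular top form near the generic point of the center of $v$, and let $\eta$ be a regular form of degree $\dim Y_1-\dim Y$ near the generic point of $F$. Then
\[
\ord_F(f^*\sigma\wedge\eta)\geq A(v)-1.
\]
In particular, log discrepancies do not increase under restriction from a product to a factor.
\end{lemma}

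\begin{proof}
The first assertion follows from Abhyankar's inequality and \cite[Lemma 2.45]{KM}. Write $v=q\ord_E$ and let $y$ be a local equation of $E$. Then $\sigma$ is $y^{A(\ord_E)}$ times a logarithmic form along $E$. That form pulls back to a logarithmic form along $F$, which gives the inequality. For a product, take $\eta$ to be the pull-back of a local volume form on the other factor.
\end{proof}

Put $R=\cc[[t]]$. By a \emph{cylinder} in the arc space $Y(R)$ we mean the preimage of an irreducible closed subset of a jet scheme of $Y$. Its codimension is the codimension of that subset. The order $\ord_Z$ along a cylinder $Z$ is the order along a general arc of $Z$, which is the minimum over all its arcs. We use the following correspondence.

\begin{proposition}[\cite{ELM,dFEI}]\label{prop:arcs}
Every divisorial valuation $v$ over $Y$ equals $\ord_Z$ for a cylinder $Z$ of codimension $A(v)$. Conversely, if a cylinder $Z$ does not dominate $Y$, then $\ord_Z$ is a divisorial valuation and $A(\ord_Z)\leq\codim Z$.
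\end{proposition}

An element of a free $R$-module is \emph{primitive} if it is nonzero modulo $t$. We represent arcs in $\pp^r$ by primitive vectors of $R^{r+1}$. A form $G\in S_e\otimes R$ then has an order along every arc and along every cylinder in $\pp^r(R)$. The order of a submodule is the minimum of the orders of its elements.

\begin{lemma}\label{lem:mult}
Let $Z\subseteq\pp^r(R)$ be a cylinder, and let $G\in S_e\otimes R$ be primitive with reduction $G_0$. Suppose that $G_0$ has multiplicity at most $\mu$ at $z(0)$ for some $z\in Z$. Then $\ord_ZG\leq\mu\codim Z$.
\end{lemma}

\begin{proof}
We may assume that $g=\ord_ZG$ is positive, and hence so is $\mu$. In general coordinates, the coefficient of $x_0^e$ in $G$ is a unit, and $z_0(0)$ is a root of $G_0(x_0,z_1(0),\dots,z_r(0))$ of multiplicity at most $\mu$. The latter condition holds on a dense open subset of the cone over $Z$. For $z$ in this subset, one of the $e$ roots of $G(x_0,z_1,\dots,z_r)$ agrees with $z_0$ to order at least $g/\mu$. Given $z_1,\dots,z_r$, there are therefore finitely many possibilities for the first $\lceil g/\mu\rceil$ coefficients of $z_0$.
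\end{proof}

\subsection{Multiplier ideals and lattices}
For a nonzero ideal $\fb$ in a polynomial ring and $\lambda>0$, the multiplier ideal $\cJ(\fb^\lambda)$ consists of the $f$ such that $v(f)>\lambda v(\fb)-A(v)$ for every divisorial $v$. We need two standard facts.
\begin{itemize}
\item If $H$ is a hyperplane on which $\fb$ does not vanish, then $\cJ((\fb|_H)^\lambda)\subseteq\cJ(\fb^\lambda)|_H$. This is the restriction theorem \cite[Theorem 9.5.1]{La}.
\item If $\fb$ is monomial with Newton polyhedron $\Pi$, then $\cJ(\fb^\lambda)$ is spanned by the monomials whose exponent, increased by $(1,\dots,1)$, is interior to $\lambda\Pi$. This is Howald's theorem \cite{Ho}.
\end{itemize}
As in \cite{dFEM}, we combine them by degeneration. For initial ideals with respect to integer weights on the variables,
\begin{equation}\label{eq:initial}
\cJ\big(\ini(\fb)^\lambda\big)\subseteq\ini\cJ(\fb^\lambda).
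\end{equation}
Indeed, let $\mathfrak B$ be the ideal of the flat degeneration of $\fb$, with parameter $s$. Over $s\neq0$, the ideal $\cJ(\mathfrak B^\lambda)$ agrees with the ideal of the flat degeneration of $\cJ(\fb^\lambda)$. The latter is saturated with respect to $s$, so it contains $\cJ(\mathfrak B^\lambda)$. Now apply the restriction theorem to $s=0$.

A \emph{lattice} in degree $e$ is a submodule $\Lambda\subseteq S_e\otimes R$ of finite colength $\ell(\Lambda)$. The next lemma moves lattices from one degree to another. Part (1) can be seen as a valuative analogue of the inequalities for determinants of $L^2$-norms in \cite{Be2}.

\begin{lemma}\label{lem:adjoint}
Let $e,k\geq1$ and let $\Lambda$ be a lattice in degree $e$.
\begin{enumerate}
\item Put $\lambda=(k+r+1)/e$. There is a lattice $\Lambda'$ in degree $k$ such that $\ell(\Lambda')/N_k\leq\lambda\,\ell(\Lambda)/N_e$ and, for every cylinder $Z\subseteq\pp^r(R)$,
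\[
\ord_Z\Lambda'\geq\lambda\ord_Z\Lambda-\codim Z-1.
\]
\item If $\Lambda$ contains a primitive element, then there is a primitive $P\in S_k\otimes R$ such that, for every cylinder $Z\subseteq\pp^r(R)$,
\[
\ord_ZP\geq\frac ke\ord_Z\Lambda-\codim Z-1.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $\fb\subseteq\cc[t,x_0,\dots,x_r]$ be the ideal generated by $\Lambda\cap S_e[t]$. Its multiplier ideals are homogeneous in $x$. Given $Z$, consider the arcs $(\varphi,z\circ\varphi)$ in $\mathbb A^{r+2}$, where $\varphi\in R$ has order $1$ and $z$ represents an arc of $Z$. Their closure is a cylinder of codimension $\codim Z+1$. By Proposition \ref{prop:arcs}, for every $\lambda'>0$ and every form $P\in\cJ(\fb^{\lambda'})$ we have
\begin{equation}\label{eq:order}
\ord_ZP\geq\lambda'\ord_Z\Lambda-\codim Z-1.
\end{equation}
Give $t$ weight $0$, and give the $x_i$ weights that separate the monomials of degree at most $\max(e,k)$.

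(1) The ideal $\cJ=\cJ(\fb^{\lambda'})$ does not depend on $\lambda'$ when $\lambda'<\lambda$ is close to $\lambda$. Let $\Lambda'$ be generated by its part of degree $k$. The bound on orders follows from \eqref{eq:order}. To bound the colength, note that $\ini(\fb)$ contains monomials $t^{m_\beta}x^\beta$, one for each $|\beta|=e$, with $\sum m_\beta=\ell(\Lambda)$. For $|\alpha|=k$ and $|\beta|=e$ put
\[
\pi_{\alpha\beta}=\binom{k+e+r}{e}^{-1}\prod_{i=0}^r\binom{\alpha_i+\beta_i}{\alpha_i}.
\]
Comparing coefficients in products of powers of $(1-y)^{-1}$ gives
\[
\sum_\beta\pi_{\alpha\beta}=1,\qquad
\lambda\sum_\beta\pi_{\alpha\beta}\,\beta=\alpha+\mathbf 1,\qquad
\sum_\alpha\pi_{\alpha\beta}=\frac{N_k}{N_e},
\]
where $\mathbf 1=(1,\dots,1)$. Put $y_\alpha=\lambda\sum_\beta\pi_{\alpha\beta}m_\beta$, and let $\Pi$ be the Newton polyhedron of the monomials $t^{m_\beta}x^\beta$. The first two identities show that $(y_\alpha,\alpha+\mathbf 1)\in\lambda\Pi$. Hence $(\lfloor y_\alpha\rfloor+1,\alpha+\mathbf 1)$ is interior to $\lambda'\Pi$. By Howald's theorem and \eqref{eq:initial}, we get $t^{\lfloor y_\alpha\rfloor}x^\alpha\in\ini\cJ$. The third identity now gives
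\[
\ell(\Lambda')\leq\sum_\alpha y_\alpha=\lambda\frac{N_k}{N_e}\,\ell(\Lambda).
\]

(2) The restriction of $\fb$ to $t=0$ contains a nonzero form $G_0\in S_e$. Let $x^\beta$ be its initial monomial. By \eqref{eq:initial}, the initial ideal of $\cJ(G_0^{k/e})$ contains $x^{\lfloor k\beta/e\rfloor}$, which has degree at most $k$. Thus $\cJ(G_0^{k/e})$ contains a nonzero form of degree $k$. By the restriction theorem, this form lifts to a form $P\in\cJ(\fb^{k/e})$ of degree $k$. We conclude by \eqref{eq:order}.
\end{proof}

The balanced condition enters only through lattices in degree $1$.

\begin{lemma}\label{lem:balanced}
Let $p_1,\dots,p_m$ be arcs in $\pp^r$ such that $(p_1(0),\dots,p_m(0))$ is balanced. Every lattice $\Lambda$ in degree $1$ satisfies
\[
\sum_{j=1}^m\ord_{p_j}\Lambda\leq\frac{N}{r+1}\,\ell(\Lambda).
\]
\end{lemma}

\begin{proof}
Choose a basis $H_0,\dots,H_r$ of $S_1\otimes R$ such that $\Lambda$ is generated by elements $t^{m_i}H_i$. Let $q\geq1$. If $\ord_{p_j}\Lambda\geq q$, then the reduction of $H_i$ vanishes at $p_j(0)$ whenever $m_i<q$. The number of such $j$ is therefore at most $\frac N{r+1}\#\{i:m_i\geq q\}$. Summing over $q$ gives the lemma.
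\end{proof}

\section{Singularities of the Vandermonde determinant}\label{sec:vandermonde}

This section contains the proof of Proposition \ref{prop:lct}. We begin with notation that is also used in Section \ref{sec:small}.

Fix a cylinder $C$ in the arc space of $(\pp^r)^m$. For $J\subseteq\{1,\dots,m\}$, let $C_J$ be the closure of its projection to the factors in $J$. For $j\notin J$, put
\[
a(J)=\codim C_J,\qquad a(j|J)=a(J\cup j)-a(J).
\]
If $J\subseteq I$, a general fiber of $C_I\to C_J$ is contained in the product of the fibers of $C_{J\cup j}\to C_J$ for $j\in I\setminus J$. Therefore
\begin{equation}\label{eq:super}
\sum_{j\in I\setminus J}a(j|J)\leq a(I)-a(J)\leq a(I).
\end{equation}

Let $L$ be one of the spaces $V,S_1,\dots,S_d$. Given $p=(p_1,\dots,p_m)\in C$, let $w_L(J)$ be the length of the cokernel of the evaluation map $L\otimes R\to R^J$. It is the least order of a $|J|\times|J|$ minor of this map, and for general $p$ it is finite exactly when $|J|\leq\dim L$. We fix a general $p\in C$, so that these finitely many numbers all take their minimal values on $C$. We abbreviate $w=w_V$. If $V_J$ denotes the kernel of $V\otimes R\to R^J$, then
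\begin{equation}\label{eq:gain}
w(J\cup j)-w(J)=\ord_{p_j}V_J .
\end{equation}

For $j\notin J$, let $Z(j|J)\subseteq\pp^r(R)$ be an irreducible component through $p_j$ of the fiber of $C_{J\cup j}\to C_J$ over $(p_i)_{i\in J}$. It is a cylinder, and
\[
\codim Z(j|J)\leq a(j|J).
\]
By semicontinuity, replacing $p_j$ by a general arc of $Z(j|J)$ changes none of the numbers $w_L(J')$ with $J'\subseteq J\cup j$.

Finally, for a collection $u=(u_i)$ of nonnegative integers, define
\[
\Lambda_L(u,J)=\{G\in L\otimes R:\ \ord_{p_i}G\geq u_i\text{ for all }i\in J\}.
\]

\begin{lemma}\label{lem:redundant}
With this notation, the following hold.
\begin{enumerate}
\item Every $I$ contains a subset $J$ with $|J|\leq\dim L$ and $\Lambda_L(u,J)=\Lambda_L(u,I)$.
\item If $j\notin J$ and $\Lambda_L(u,J)=\Lambda_L(u,J\cup j)$, then $\ord_{Z(j|J)}\Lambda_L(u,J)\geq u_j$.
\end{enumerate}
\end{lemma}

\begin{proof}
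The dual module of $\Lambda_L(u,I)$ is generated by $L^*\otimes R$ and the functionals $G\mapsto t^{-u_i}G(p_i)$ for $i\in I$. Taking maximal minors of these generators, we find that the colength of $\Lambda_L(u,I)$ in $L\otimes R$ is
\begin{equation}\label{eq:colength}
\max_{J\subseteq I}\Big(\sum_{i\in J}u_i-w_L(J)\Big).
\end{equation}
A subset $J$ attaining the maximum satisfies (1). In (2), the hypothesis is an equality of two colengths. By \eqref{eq:colength}, it persists when $p_j$ is replaced by a general arc of $Z(j|J)$, and this replacement does not change $\Lambda_L(u,J)$.
\end{proof}

We now fix the constants
\begin{equation}\label{eq:d0}
\gamma=r+\tfrac74,\qquad k=24(r+2)^3,\qquad d_0(r)=144(r+2)^3(N_k+r+1).
\end{equation}

\begin{proof}[Proof of Proposition \ref{prop:lct}]
Suppose that $v(\Delta_V)>\frac d\gamma A(v)$. For a large integer $q$, let $C$ be the cylinder that Proposition \ref{prop:arcs} associates to $qv$. The origin of the general arc $p$ is balanced. Below, $O(1)$ denotes a quantity bounded independently of $q$.

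Choose a subset $I\subseteq\{1,\dots,m\}$ that maximizes $w(I)-\frac d\gamma a(I)$, and put $W=w(I)$. For the full set this expression equals $q\big(v(\Delta_V)-\frac d\gamma A(v)\big)$. Hence $W\to\infty$ as $q\to\infty$, and
\begin{equation}\label{eq:aI}
d\,a(I)\leq\gamma W.
\end{equation}
For $j\in I$, put $u_j=w(I)-w(I\setminus j)$ and $Z_j=Z(j|I\setminus j)$. Comparing $I$ with $I\setminus j$ gives
\begin{equation}\label{eq:Zj}
\codim Z_j\leq\frac\gamma d\,u_j.
\end{equation}
Put $U=\sum_{j\in I}u_j$ and $\tau=\max_{j\in I}u_j$.

\medskip
\noindent\textbf{Step 1: a lattice in degree $d$.}
By \eqref{eq:gain}, the image of $V\otimes R\to R^I$ contains $\bigoplus_j t^{u_j}R$. So $\Lambda_V(u,I)$ has colength $U-W$ in $V\otimes R$. In particular $U\geq W$ and $\tau>0$. The same argument shows that $\Lambda_V(u,I\setminus j)$ has colength $U-u_j-w(I\setminus j)=U-W$. Hence
\[
\Lambda_V(u,I\setminus j)=\Lambda_V(u,I)\quad\text{for all }j\in I.
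\]
Let $\Lambda=\Lambda_V(u,I)+t^\tau S_d\otimes R$. It contains the nonzero saturated submodule $V_{I\setminus j}$, and so it contains a primitive element. Since $V$ has codimension at most $r+1$ in $S_d$, and by Lemma \ref{lem:redundant}(2),
\begin{equation}\label{eq:Lambda}
\ell(\Lambda)\leq U-W+(r+1)\tau,\qquad \ord_{Z_j}\Lambda\geq u_j\quad\text{for all } j\in I.
\end{equation}

\medskip
\noindent\textbf{Step 2: the bound $\tau\leq6\gamma U/d$.}
Choose $j$ with $u_j=\tau$, and let $J=\{i\in I\setminus j: u_i>\tau/2\}$. Then $|J|+2\leq2U/\tau+1\leq3U/\tau$. It is thus enough to show that $|J|+2\geq d/(2\gamma)$, and we may assume that $|J|+2\leq d$.

For $i\in J$, choose a primitive $H_i\in S_1\otimes R$ with $H_i(p_i)=0$. Choose nonzero $H_o,H\in S_1$ with $H_o(o)=0$ and $H(p_j(0))\neq0$. The form
\[
G=H_o^2\,H^{d-|J|-2}\prod_{i\in J}H_i
\]
is primitive and lies in $V\otimes R$. Moreover $t^{\lfloor\tau/2\rfloor}G\in\Lambda_V(u,I\setminus j)\subseteq\Lambda$. By \eqref{eq:Lambda}, Lemma \ref{lem:mult} and \eqref{eq:Zj},
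\[
\frac\tau2\leq\ord_{Z_j}G\leq(|J|+2)\,\frac{\gamma\tau}d,
\]
as required.

\medskip
\noindent\textbf{Step 3: the bound $U\leq3\gamma W$.}
Apply Lemma \ref{lem:adjoint}(2) to $\Lambda$. Since $k\geq2\gamma$, the inequalities \eqref{eq:Zj} and \eqref{eq:Lambda} give a primitive $P\in S_k\otimes R$ with
\[
\ord_{p_j}P\geq\ord_{Z_j}P\geq\frac k{2d}u_j-1\quad\text{for all }j\in I.
\]
Put $u_j'=\max\big(0,\lfloor\frac k{2d}u_j\rfloor-1\big)$, so that $P\in\Lambda_{S_k}(u',I)$. By Lemma \ref{lem:redundant}, there is a subset $J\subseteq I$ with $|J|\leq N_k$ such that $\ord_{Z(j|J)}P\geq u'_j$ for all $j\in I\setminus J$. For these $j$, Lemma \ref{lem:mult} gives $u_j'\leq k\,a(j|J)$. Summing, and using \eqref{eq:super} and \eqref{eq:aI}, we obtain
\[
U-N_k\tau\leq2d\,a(I)+O(1)\leq2\gamma W+O(1).
\]
By Step 2 and \eqref{eq:d0} we have $N_k\tau\leq U/4$. For large $q$ it follows that
\begin{equation}\label{eq:Utau}
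U\leq3\gamma W,\qquad\tau\leq\frac{18\gamma^2}d\,W.
\end{equation}

\medskip
\noindent\textbf{Step 4: passage to degree $1$.}
Apply Lemma \ref{lem:adjoint}(1) to $\Lambda$ to get a lattice $\Lambda'$ in degree $k$. Since $\gamma<r+2$, the inequalities \eqref{eq:Zj} and \eqref{eq:Lambda} give
\[
\ord_{p_j}\Lambda'\geq\frac{k-1}d\,u_j-1\quad\text{for all }j\in I.
\]
Put $u_j''=\max\big(0,\lfloor\frac{k-1}du_j\rfloor-1\big)$ and $\Lambda_k=\Lambda_{S_k}(u'',I)$. Then $\Lambda_k\supseteq\Lambda'$, so
\[
\frac{\ell(\Lambda_k)}{N_k}\leq\frac{k+r+1}{d}\cdot\frac{\ell(\Lambda)}N.
\]
By Lemma \ref{lem:redundant}, there is a subset $J\subseteq I$ with $|J|\leq N_k$ such that $\ord_{Z(j|J)}\Lambda_k\geq u_j''$ for all $j\in I\setminus J$. A second application of Lemma \ref{lem:adjoint}(1), now to $\Lambda_k$, gives a lattice $\Lambda_1$ in degree $1$ with
\[
\frac{\ell(\Lambda_1)}{r+1}\leq\frac{r+2}k\cdot\frac{\ell(\Lambda_k)}{N_k},
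\qquad
\ord_{p_j}\Lambda_1\geq\frac{r+2}k\,u_j''-a(j|J)-1\quad\text{for }j\in I\setminus J.
\]
We insert these bounds in Lemma \ref{lem:balanced}, use \eqref{eq:super} and \eqref{eq:Lambda}, and multiply by $kd/(r+2)$. The result is
\[
(k-1)(U-N_k\tau)-\frac{kd\,a(I)}{r+2}\leq(k+r+1)\big(U-W+(r+1)\tau\big)+O(1).
\]
Rearranging and dividing by $k+r+1$, we get
\[
W\leq\frac{d\,a(I)}{r+2}+\frac{r+2}k\,U+(N_k+r+1)\tau+O(1).
\]
By \eqref{eq:aI} and \eqref{eq:Utau}, this yields
\[
W\leq\left(\frac\gamma{r+2}+\frac{3\gamma(r+2)}k+\frac{18\gamma^2(N_k+r+1)}d\right)W+O(1).
\]
The first term in the bracket is $1-\frac1{4(r+2)}$. By \eqref{eq:d0}, each of the other two is less than $\frac1{8(r+2)}$. Hence $W$ stays bounded as $q\to\infty$, a contradiction.
\end{proof}

\section{Valuations of small log discrepancy}\label{sec:small}

We now prove Proposition \ref{prop:small} and deduce Theorem \ref{thm:canonical}. The point is that when $A(v)$ is small, almost all of the points remain general along the center of $v$.

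\begin{proof}[Proof of Proposition \ref{prop:small}]
Let $C$ be a cylinder of codimension $A=A(v)$ that defines $v$. We use the notation from the beginning of Section \ref{sec:vandermonde}. Let $J_0$ be a maximal subset with $a(J_0)=0$. The points $p_i(0)$ with $i\in J_0$ are general, so $w(J_0)=0$. By maximality, $a(j|J_0)\geq1$ for every $j\notin J_0$. Therefore \eqref{eq:super} gives
\[
|J_0|\geq m-A\geq N-r-1-A.
\]

Put $\mu=A+2r$. We claim that a nonzero form of degree $d$ through the points $p_i(0)$, $i\in J_0$, has multiplicity at most $\mu$ everywhere. This is clear if $\mu\geq d$. Otherwise, the hypersurfaces with a point of multiplicity greater than $\mu$ form a family of dimension at most $N-1-N_\mu+r$. This is less than $|J_0|$, because $N_\mu>\mu$. Passing through a general point lowers the dimension of a family of hypersurfaces, so the claim follows.

Now let $J\supseteq J_0$ and $j\notin J$. The module $V_J$ contains a primitive form $G$, and the claim applies to its reduction. Equation \eqref{eq:gain} also holds for a general arc of $Z(j|J)$ in place of $p_j$. By Lemma \ref{lem:mult},
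\[
w(J\cup j)-w(J)\leq\ord_{Z(j|J)}G\leq\mu\,a(j|J).
\]
Adding the indices outside $J_0$ one at a time gives $v(\Delta_V)\leq\mu A$.
\end{proof}

\begin{lemma}\label{lem:codim2}
The zero locus of $\fa_i$ in $(\pp^r)^{N-c}$ has codimension at least $2$.
\end{lemma}

\begin{proof}
Fix $l\neq i$, and choose all points other than $p_l$ generally. The space $V'\subset S_d$ of forms through these $N-c-1$ points has dimension $c+1\geq2$. It contains an irreducible form by Lemma \ref{lem:grassmann}, so its base locus contains no divisor. The forms singular at $p_i$ form a space of dimension $N-r-1\leq N-c-2$, so no nonzero member of $V'$ is singular at $p_i$. If $p_l$ is not a base point of $V'$, then the $N-c$ values are independent, and the differential at $p_i$ is injective on their common kernel. In that case $\fa_i$ does not vanish.

Hence the equation of a divisor contained in the zero locus cannot involve $p_l$ for any $l\neq i$. It cannot involve only $p_i$ either, because the zero locus is invariant under $\PGL_{r+1}$.
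\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:canonical}]
Write $A=A(v)$. If $A=1$, then $v(\fa_i)=0$ by Lemma \ref{lem:codim2}. Assume that $A\geq2$.

Choose an affine chart $\mathbb A^r\subset\pp^r$, with origin $o$, that contains $p_i$ at the general point of the center of $v$. Let
\[
V=\{G\in S_d:\ G(o)=\partial_1G(o)=\dots=\partial_cG(o)=0\},\qquad m=N-c-1.
\]
Translating the other $m$ points by $-p_i$ is an automorphism of $\mathbb A^r\times(\pp^r)^m$. It identifies the generator of $\fa_i$ formed with $\partial_1,\dots,\partial_c$ with the pull-back of $\Delta_V$, up to a unit. The translated configuration is still balanced. By Lemma \ref{lem:restriction} and Propositions \ref{prop:lct} and \ref{prop:small},
\[
v(\fa_i)\leq\frac{dA}{r+7/4}\qquad\text{and}\qquad v(\fa_i)\leq A(A+2r).
\]
If $A\geq4r+7$, the first bound gives $\frac{r+3/2}d\,v(\fa_i)\leq A-\frac A{4r+7}\leq A-1$. If $A<4r+7$, the second gives $\frac{r+3/2}d\,v(\fa_i)\leq\frac{24(r+2)^3}d\leq1\leq A-1$.
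\end{proof}

\section{Bigness of the canonical class}\label{sec:big}

In this last section we prove Theorems \ref{thm:big} and \ref{thm:main}. We compute the canonical class by forgetting one marked point, and then average over the choice of that point, as is usual for $\overline{\cM}_{g,n}$ \cite{Lo}. Until the proof of Theorem \ref{thm:main}, we take $\dd=(d,\dots,d)$ and $n=N-c+1$.

We first choose a model. By Lemma \ref{lem:grassmann}, the map $\cX_{\dd,n}\to(\pp^r)^n$ is birational onto its image, and any $n-1$ of the marked points are general. Linearize the action on $(\pp^r)^n$ with weights $(1+\delta,1,\dots,1)$, where $\delta>0$ is small and rational. By the numerical criterion for points in $\pp^r$ \cite[Chapter 3]{MFK}, every semistable configuration is then stable. It is also semistable for equal weights, and hence balanced. Its stabilizer in $\PGL_{r+1}$ is finite. The stabilizer is also connected, being the image of the unit group of a matrix algebra, so it is trivial. Thus the stable locus is a principal $\PGL_{r+1}$-bundle over a smooth projective variety $Q$.

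Let $\widetilde{\cM}$ be a smooth projective model of $\cM_{\dd,n}$ that maps to $Q$, and let $\mathcal P\to\widetilde{\cM}$ be the pulled-back principal bundle. It is equivariantly birational to $\cX_{\dd,n}$, and it carries morphisms $p_j:\mathcal P\to\pp^r$. After blowing up $\widetilde{\cM}$, we may assume that the equations of $X$ and the tangent spaces $T_{p_j}X$ extend to subbundles
\[
\mathcal F\subset S_d\otimes\cO_{\mathcal P},\qquad \mathcal T_j\subset p_j^*T_{\pp^r},
\]
of ranks $c$ and $r-c$. Put $\mathcal N_j=p_j^*T_{\pp^r}/\mathcal T_j$.

Invariant divisors and $\operatorname{SL}_{r+1}$-linearized line bundles on $\mathcal P$ define classes in $\operatorname{Pic}_{\qq}(\widetilde{\cM})$. The canonical bundle of $\mathcal P$ gives $K_{\widetilde{\cM}}$, because the adjoint representation has trivial determinant. Put
\[
h_j=c_1(p_j^*\cO(1)),\qquad h=\sum_{j=1}^nh_j,\qquad\nu_j=c_1(\mathcal N_j).
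\]
A bar denotes the average over $j=1,\dots,n$.

\begin{lemma}\label{lem:positive}
The class $h$ is big, and the class $\overline\nu$ is effective.
\end{lemma}

\begin{proof}
The class $h$ is the pull-back of an ample class on the quotient of $(\pp^r)^n$ for equal weights. A general configuration in the image of $\mathcal P$ is in linear general position, so it is stable for these weights. The map from $\widetilde{\cM}$ to that quotient is therefore generically finite, and $h$ is big.

The Euler sequence gives a surjection $\cc^{r+1}\otimes p_j^*\cO(1)\to\mathcal N_j$. For a set $I$ of $c$ indices different from $j$, it induces a map
\[
\bigoplus_{i\in I}p_i^*\cO(-1)\otimes p_j^*\cO(1)\longrightarrow\mathcal N_j.
\]
This is generically an isomorphism, since $X$ spans $\pp^r$ and the $p_i$ are general points of $X$. So $\nu_j-ch_j+\sum_{i\in I}h_i$ is effective. The average of these classes over all pairs $(j,I)$ is $\overline\nu$.
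\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:big}]
Evaluation and differentiation give maps
\[
(S_d\otimes\cO_{\mathcal P})/\mathcal F\longrightarrow\bigoplus_{i\neq j}p_i^*\cO(d),
\qquad
\mathcal F\longrightarrow\mathcal N_j^*\otimes p_j^*\cO(d).
\]
Both are generically isomorphisms. Let $D_j$ and $D_j'$ be the divisors of their determinants. Their classes are
\[
D_j=d(h-h_j)+c_1(\mathcal F),\qquad D_j'=cd\,h_j-\nu_j-c_1(\mathcal F).
\]
Adding, averaging, and using $n+c-1=N$, we find
\begin{equation}\label{eq:nu}
\overline\nu=\frac{dN}n\,h-\overline D-\overline{D'}.
\end{equation}

Let $f_j:\mathcal P\to(\pp^r)^{N-c}$ be the dominant morphism that records all points except $p_j$. Its general fiber is birational to $X$, with tangent bundle $\mathcal T_j$. The wedge product $f_j^*\omega\otimes p_j^*\Omega^{r-c}_{\pp^r}\to\omega_{\mathcal P}$, where $\omega$ is the canonical bundle of $(\pp^r)^{N-c}$, therefore factors through a nonzero map of line bundles
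\[
f_j^*\omega\otimes\det\mathcal T_j^*\longrightarrow\omega_{\mathcal P}.
\]
Let $E_j$ be its divisor. Since $c_1(\mathcal T_j)=(r+1)h_j-\nu_j$, we get $K_{\widetilde{\cM}}=-(r+1)h+\nu_j+E_j$ for every $j$. Hence
\begin{equation}\label{eq:K}
K_{\widetilde{\cM}}=-(r+1)h+\overline\nu+\overline E.
\end{equation}

Put $\epsilon=(r+3/2)/d<1$. We claim that, as divisors on $\mathcal P$,
\begin{equation}\label{eq:absorb}
E_j\geq\epsilon\,(D_j+D_i')\quad\text{for all }i\neq j.
\end{equation}
In a local basis of $S_d\otimes\cO_{\mathcal P}$ that extends a basis of $\mathcal F$, the matrices defining $\fa_i$ are block triangular. This shows that the pull-back of $\fa_i$ under $f_j$ is the ideal of $D_j+D_i'$. Let $F$ be a component of this divisor, and let $v$ be the restriction of $\ord_F$ along $f_j$. Then $v(\fa_i)>0$, so $v$ is divisorial by Lemma \ref{lem:restriction}, and its center meets the balanced locus. By Lemma \ref{lem:restriction} and Theorem \ref{thm:canonical},
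\[
\ord_FE_j\geq A(v)-1\geq\epsilon\,v(\fa_i)=\epsilon\ord_F(D_j+D_i').
\]
This proves \eqref{eq:absorb}.

Averaging \eqref{eq:absorb} over all pairs $i\neq j$ shows that $\overline E-\epsilon(\overline D+\overline{D'})$ is effective. Combining \eqref{eq:nu} and \eqref{eq:K}, we obtain
\[
K_{\widetilde{\cM}}=\left(\Big(r+\frac32\Big)\frac Nn-r-1\right)h+(1-\epsilon)\,\overline\nu+\Big(\overline E-\epsilon\big(\overline D+\overline{D'}\big)\Big).
\]
The coefficient of $h$ is at least $1/2$, because $n\leq N$. By Lemma \ref{lem:positive}, the first term is big and the other two are effective. Thus $K_{\widetilde{\cM}}$ is big.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For $n\geq r+2$, the general fiber of $\cM_{\dd,n+1}\dashrightarrow\cM_{\dd,n}$ is birational to $X$, which is of general type. A fibration whose base and general fiber are of general type has total space of general type \cite{Vi}. So if $\cM_{\dd,n}$ is of general type for some $n\geq r+2$, the same holds for all larger $n$.

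(1) Here $\rho=N-c$. Theorem \ref{thm:big} and the preceding paragraph settle the range $n>\rho$. For $n\leq\rho$, the variety $\cX_{\dd,n}$ is rational by Lemma \ref{lem:grassmann}, so $\cM_{\dd,n}$ is unirational. If moreover $n\geq r+2$, we can move the first $r+2$ points to the standard projective frame. This makes $\cM_{\dd,n}$ birational to a Grassmann bundle over $(\pp^r)^{n-r-2}$, which is rational.

(2) The variety $Y$ is determined by $X$, and it has a finite automorphism group since its canonical class is ample. For $n<\rho$, the positive-dimensional Grassmannians of Lemma \ref{lem:grassmann} therefore map generically finitely to $\cM_{\dd,n}$. Hence $\cM_{\dd,n}$ is uniruled.

By the same lemma, $\cM_{\dd,\rho}$ is birational to $\cM_{\dd',\rho}$. Let $d'$ be the largest degree in $\dd'$, and put $\rho'=h^0(Y,\cO_Y(d'))$. Restricting to a hyperplane section of $Y$ shows that
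\[
\rho+b=h^0(Y,\cO_Y(d_c))\geq\rho'+\dim Y.
\]
Since $\dim Y>b$, we get $\rho>\rho'$. By (1) and induction on the number of distinct degrees, $\cM_{\dd',\rho}$ is of general type. Therefore $\cM_{\dd,n}$ is of general type for all $n\geq\rho$.
\end{proof}

\end{document}
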